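# Induced Representations of the Lie Algebra $gl(\lambda)$: a Short Proof of the Reducibility Criterion

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** This note gives a short proof of Shoikhet's theorem [1] on the reducibility of the representations of $gl(\lambda)$ induced from the largest parabolic subalgebras. One argument covers all values of the parameters, including the exceptional ones. Its only outside tools are the Poincaré–Birkhoff–Witt (PBW) theorem and Lagrange interpolation.

**0.2.** Fix $\lambda\in\mathbb C$ and put $T(h)=\frac14(\lambda+h)(\lambda+2-h)$; this is $T_1$ in [1]. Let $U_\lambda$ be the quotient of $U(sl_2)$ in which the Casimir operator equals $\lambda(\lambda+2)/2$. It has generators $e,f,h$ and relations
$$he=e(h+2),\qquad hf=f(h-2),\qquad ef=T(h),\qquad fe=T(h+2).\tag{1}$$
Feigin's Lie algebra $gl(\lambda)$ [2] is $U_\lambda$ with the commutator bracket. Its components of degrees $k$ and $-k$ are $\mathbb C[h]e^k$ and $\mathbb C[h]f^k$, and the sign of the degree gives the decomposition $\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$.

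For $\alpha\in\mathbb C$, let $\mathfrak p_\alpha$ be the Lie subalgebra generated by $\mathfrak n_+$, $\mathfrak h$ and $(h-\alpha)\mathbb C[h]f$. A character $\chi$ of $\mathfrak p_\alpha$ vanishes in nonzero degrees, and we extend it by zero to all of $\mathfrak n_-$. We study the module
$$L_{\alpha,\chi}=U(gl(\lambda))\otimes_{U(\mathfrak p_\alpha)}\mathbb C_\chi ,$$
with highest weight vector $v$.

**Main Theorem.** *For arbitrary $\lambda$, $\alpha$ and $\chi$, the module $L_{\alpha,\chi}$ is reducible if and only if at least one of the following holds:*

*(i) $T(\alpha+2i)=0$ for some integer $i\ne1$;*

*(ii) $\chi(h)\in\mathbb Z\cdot T(\alpha+2)$.*

For $T(\alpha+2)\neq0$ this is Theorem 1 of [1, Ch. 2]. For $T(\alpha+2)=0$ it contains Theorem 2 of that chapter.

**0.3.** The proof in [1] has three stages.

1. The singular vectors of an induced $gl_{2n}$-module $Ind_\mu$ are found by classifying the $gl_n\oplus gl_n$-singular vectors and commuting a root vector with products of determinants.
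2. The result is transferred to $gl(\lambda)$ using $H^2(gl(\lambda),\mathbb C)=0$ and a completion by entire functions. This method is due to Kac and Radul [3]; see also [4].
3. The case $T(\alpha+2)=0$ is treated separately, by matrices over the dual numbers for general $\lambda$, and then by the determinant of Shapovalov's form.

The first stage belongs to the theory of scalar generalized Verma modules. Their reducibility can also be obtained from Jantzen's criterion [5, 6], from the norm formulas of Wallach and Faraut–Korányi [7, 8], or from $b$-functions, following Suga, Gyoja and Wachi (see [9]). We use none of these results, and no result of [1].

**0.4.** In Ch. 1 we construct a module of polynomials depending on two numbers $t$ and $\kappa$, which will be $T(\alpha+2)$ and $\chi(h)$. The matrix algebra is a variant of the one in [1], but the cocycle of [1] corresponds to $t$ times ours. Removing this factor replaces the central charge $\mu=\kappa/t$ by $\kappa$, so that $t=0$ is no longer a special case. A one-line identity (Lemma 1) then decides when singular vectors exist. It also gives their complete list, which is Theorem 1 of [1, Ch. 1].

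In Ch. 2 we identify this module with $L_{\alpha,\chi}$. The homomorphism into matrices is adapted from [3, 1]. Interpolation at finitely many points replaces the completion.

**0.5.** The appendices are independent of the proof and concern the two identities of [1, 0.11]. The local identity follows from Cauchy's formula. The global identity is false as printed: it fails at $q^6$, and Appendix A gives a correct formula for the sum involved. The irreducibility theorem for the hyperboloid, from which it is deduced in [1, Ch. 3], is also false (Appendix B). We do not discuss the Jantzen filtration.

## Chapter 1. A Representation in Polynomials and Its Singular Vectors

### 1. The Module $P$

**1.1.** Consider the $\mathbb Z\times\mathbb Z$ matrices with finitely many nonzero diagonals. Write them as $X=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ according to $\mathbb Z=\mathbb Z_{\le0}\sqcup\mathbb Z_{>0}$. The blocks $b$ and $c$ have finitely many nonzero entries. For $t\in\mathbb C$, let $\mathrm{Mat}_t$ be this space with the product
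$$XX'=\begin{pmatrix}aa'+t\,bc'&ab'+bd'\\ ca'+dc'&t\,cb'+dd'\end{pmatrix}.$$
For $t\ne0$ the substitution $b\mapsto tb$ turns this into the usual product. So it is associative for $t\neq 0$, and by continuity for $t=0$.

The skew form $\omega(X,X')=\operatorname{tr}(bc'-b'c)$ satisfies the cyclic cocycle identity
$$\omega(XX',X'')+\omega(X'X'',X)+\omega(X''X,X')=0.\tag{2}$$
Indeed, the first term is $\operatorname{tr}(ab'c''-a'b''c)+\operatorname{tr}(bd'c''-b''dc')$, and each of these two traces has zero cyclic sum. Hence
$$[X,X']=XX'-X'X+\omega(X,X')K$$
is a Lie bracket on $\mathrm{Mat}_t\oplus\mathbb CK$, with $K$ central.

**1.2.** The matrices with $c=0$ span, together with $K$, a Lie subalgebra. Let $P$ be induced from its character which sends these matrices to $0$ and $K$ to $\kappa\in\mathbb C$. The matrix units $y_{ij}=E_{i,1-j}$ ($i,j\ge1$) commute and form a basis of the block $c$. By PBW,
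$$P=\mathbb C[y_{ij}:\ i,j\ge1].$$
Give $y_{ij}$ the *level* $i+j-1$. Then $E_{ij}$ lowers the level by $j-i$, and the character of $P$ is $M(q)=\prod_{k\ge1}(1-q^k)^{-k}$.

Put $\partial_{ij}=\partial/\partial y_{ij}$. For $i,j\ge1$, the elements $E_{ij}$, $-E_{1-j,1-i}$ and $x_{ij}=E_{1-j,i}$ act on $P$ respectively by
$$R_{ij}=\sum_l y_{il}\partial_{jl},\qquad C_{ij}=\sum_k y_{ki}\partial_{kj},\qquad D_{ij}=\kappa\,\partial_{ij}-t\sum_{k,l}y_{kl}\,\partial_{il}\partial_{kj}.\tag{3}$$
The first two formulas hold because a block diagonal matrix $X$ acts by the derivation $y_{kl}\mapsto[X,y_{kl}]$. For the third, move $x_{ij}$ to the right through a monomial, using
$$[x_{ij},y_{kl}]=t\delta_{ik}E_{1-j,1-l}-t\delta_{jl}E_{ki}+\delta_{ik}\delta_{jl}K,$$
$$[[x_{ij},y_{kl}],y_{k'l'}]=-t\,(\delta_{ik}\delta_{jl'}\,y_{k'l}+\delta_{ik'}\delta_{jl}\,y_{kl'}).$$
The $D_{ij}$ are known as Bessel operators; see [10].

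Two properties follow from this description. Transposing the variables exchanges $R_{ij}$ with $C_{ij}$ and $D_{ij}$ with $D_{ji}$. Also:

$(*)$ *On a given $w\in P$, only finitely many matrix units of each diagonal act nontrivially, and $Xw=\sum X_{ij}E_{ij}w$.*

### 2. Singular Vectors

**2.1.** A *weight vector* is a nonzero polynomial homogeneous in each row and each column of $(y_{ij})$. It is *singular* if it is nonconstant and is killed by all strictly upper triangular matrix units, that is, by $R_{ij}$ and $C_{ij}$ for $i<j$ and by all $D_{ij}$. Put $\mathrm{Det}_r=\det(y_{ij})_{i,j\le r}$.

**Theorem 1.** *(a) If $\kappa=t(m-r)$ with integers $m,r\ge1$, then $\mathrm{Det}_r^m$ is singular.*

*(b) Let $w$ be singular, let $r$ be the last row occurring in $w$, and let $m$ be the degree of $w$ in this row. Then $\kappa=t(m-r)$.*

*(c) If in (b) we have $t\ne0$, then $w$ is proportional to $\mathrm{Det}_r^m$.*

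The Main Theorem needs only (a) and (b). All three parts come from the following lemma.

**Lemma 1.** *If $w$ involves only the first $r$ rows, then*
$$D_{ij}w=(\kappa+tr)\,\partial_{ij}w-t\sum_{k\le r}\partial_{kj}R_{ki}w.\tag{4}$$

*Proof.* In (3) only $k\le r$ contribute, and $\sum_l y_{kl}\partial_{il}\partial_{kj}=\partial_{kj}R_{ki}-\partial_{ij}$. ∎

**2.2.** *Proof of (a).* Let $w=\mathrm{Det}_r^m$. For $k\le r$ and all $i$ we have $R_{ki}w=C_{ki}w=m\delta_{ki}w$, since a determinant with two equal rows or columns vanishes. For $i>r$ and all $k$ we have $R_{ki}w=C_{ki}w=0$. So (4) gives $D_{ij}w=(\kappa+tr-tm)\,\partial_{ij}w=0$, and $w$ is singular. ∎

*Proof of (b).* We have $R_{kr}w=0$ for $k<r$, and $R_{rr}w=mw$. By (4),
$$0=D_{rj}w=(\kappa+tr-tm)\,\partial_{rj}w,$$
and $\partial_{rj}w\ne0$ for some $j$. ∎

**2.3.** *Proof of (c).* Let $m_i$ be the degree of $w$ in row $i\le r$. By (b), relation (4) now reads $m\,\partial_{ij}w=\sum_{k\le r}\partial_{kj}R_{ki}w$. Multiplying by $y_{ij}$ and summing over $j$ gives $mm_iw=\sum_{k\le r}R_{ik}R_{ki}w$. Since $w$ is singular and $[R_{ik},R_{ki}]=R_{ii}-R_{kk}$, we get
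$$mm_i=m_i^2+\sum_{i<k\le r}(m_i-m_k).$$
If $i<r$ and $m_{i+1}=\dots=m_r=m$, this says $(m_i-m)(m_i+r-i)=0$. By descending induction, all $m_i$ equal $m$.

By transposition, $w$ involves exactly the first $r'$ columns, each in the same degree $m'$, where $m'-r'=m-r$. Its total degree is $m'r'=mr$. Hence $(r'-r)(m+r')=0$, and $r'=r$.

Thus $w$ is a polynomial of degree $mr$ on $r\times r$ matrices. It is a highest weight vector of weight zero in a finite-dimensional $sl_r$-module, so it is invariant under left multiplication by $SL_r$. Writing an invertible matrix as $Y=zg$ with $z\in\mathbb C$ and $g\in SL_r$, we obtain $w(Y)=z^{mr}w(I)=(\det Y)^m\,w(I)$. ∎

**2.4. Lemma 2.** *A subspace $N\subset P$ which is invariant under all matrix units, and is neither $0$ nor $P$, contains a singular vector.*

*Proof.* Being invariant under the $E_{ii}$, the space $N$ is spanned by weight vectors. One of lowest level is killed by all $E_{ij}$ with $i<j$. It is not a constant, because $1$ generates $P$. ∎

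**2.5.** Everything above holds verbatim for matrices indexed by $-n+1,\dots,n$, with $r\le n$. Take $t=1$ and $\kappa=\mu$. Then $\omega(X,X')$ is the trace of the upper left block of $XX'-X'X$. So $X\mapsto X+(\operatorname{tr}a)K$ makes $P$ the $gl_{2n}$-module $Ind_\mu$ induced from the character $\mu\operatorname{tr}a$. By PBW, a singular vector generates a proper submodule. We have therefore proved Theorem 1 of [1, Ch. 1]:

**Corollary.** *Up to scalars, the singular vectors of $Ind_\mu$ are the $\mathrm{Det}_r^{\mu+r}$ with $1\le r\le n$ and $\mu+r\in\mathbb Z_{\ge1}$. The module is reducible exactly when $\mu\in\mathbb Z_{\ge1-n}$.*

## Chapter 2. The Lie Algebra $gl(\lambda)$: the Reducibility Criterion

### 1. The Action of $gl(\lambda)$ on $P$

**1.1.** From now on
$$t=T(\alpha+2),\qquad \kappa=\chi(h),\qquad s_i=\alpha+2-2i.$$
Put $\tau_0=1$ and $\tau_i=T(s_i)$ for $i\ne0$. Condition (i) says that some $\tau_i$ vanishes, and condition (ii) says that $\kappa\in\mathbb Zt$.

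The matrices
$$\varphi(h)=\sum s_iE_{ii},\qquad\varphi(f)=\sum E_{i+1,i},\qquad\varphi(e)=\sum\tau_iE_{i,i+1}$$
satisfy (1) in $\mathrm{Mat}_t$: the factor $T(s_0)=t$, absent from $\varphi(e)$, is supplied by the product. We obtain a homomorphism $\varphi:U_\lambda\to\mathrm{Mat}_t$. For $p\in\mathbb C[h]$ and $k\ge0$,
$$\varphi(pf^k)=\sum_i p(s_i)E_{i,i-k},\qquad\varphi(pe^k)=\sum_i p(s_i)\,\tau_i\cdots\tau_{i+k-1}\,E_{i,i+k}.\tag{5}$$

**Lemma 3.** *For all $\xi,\eta\in U_\lambda$ we have $\chi([\xi,\eta])=\kappa\,\omega(\varphi\xi,\varphi\eta)$.*

*Proof.* Both sides are skew forms satisfying (2). Hence their difference $B$ satisfies
$$B(\xi\xi',\eta)=B(\xi,\xi'\eta)+B(\xi',\eta\xi),$$
so the kernel of $B$ is closed under multiplication. It contains $1$, and it suffices to show that it contains $e$ and $f$.

For reasons of degree, only the pairs $(e,pf)$ and $(ep,f)$ need checking. Both have the commutator $[e,pf]$, since $p$ commutes with $fe$. The elements $e$ and $(p-p(\alpha))f$ lie in $\mathfrak p_\alpha$, so
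$$\chi([e,pf])=p(\alpha)\chi([e,f])=\kappa\,p(\alpha).$$
On the images of both pairs, $\omega$ takes the value $p(s_1)=p(\alpha)$. ∎

By Lemma 3, the formula $\xi\cdot w=\varphi(\xi)w+\chi(\xi)w$ makes $P$ a $gl(\lambda)$-module.

**1.2. Lemma 4.** *Let $w\in P$. Then $E_{ij}w\in\mathfrak n_-\cdot w$ for $i>j$. If no $\tau_k$ vanishes, then $E_{ij}w\in gl(\lambda)\cdot w+\mathbb Cw$ for all $i,j$.*

*Proof.* By $(*)$, the action on $w$ of a matrix supported on one diagonal depends on a fixed finite set of its entries. The points $s_i$ are distinct. So in (5) we can prescribe these entries arbitrarily by choosing $p$, provided, in the second formula, that no $\tau_k$ vanishes. ∎

**Lemma 5.** *The $gl(\lambda)$-modules $L_{\alpha,\chi}$ and $P$ are isomorphic.*

*Proof.* Put $F=(h-\alpha)f$. Since $s_1=\alpha$, the matrices $\varphi(pF)$ have $c=0$, and hence so does all of $\varphi(\mathfrak p_\alpha)$. Thus $v\mapsto1$ defines a level-preserving homomorphism $L_{\alpha,\chi}\to P$. By Lemma 4 its image is stable under multiplication by the $y_{ij}$, so it is surjective.

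It remains to compare dimensions. We have
$$[F,\,p(h)F^k]=\bigl(p(h+2)-p(h)\bigr)F^{k+1},$$
and every polynomial has the form $p(h+2)-p(h)$. By induction, $\mathfrak p_\alpha$ contains $\mathbb C[h]F^k$ for all $k$. This subspace has codimension $k$ in $\mathbb C[h]f^k$. By PBW, the character of $L_{\alpha,\chi}$ is at most $M(q)$ coefficientwise, so the surjection is an isomorphism. ∎

### 2. Proof of the Main Theorem

**2.0.** By Lemma 5 we may work in $P$.

**2.1.** Suppose that neither (i) nor (ii) holds. By Lemma 4, every submodule is invariant under all matrix units. By Theorem 1(b), there are no singular vectors. By Lemma 2, $P$ is irreducible.

**2.2.** For the converse, it suffices to find a nonzero vector of positive level killed by $\mathfrak n_+$. By PBW, the submodule it generates does not contain $1$.

If (ii) holds, write $\kappa=t(m-r)$ with $m,r\ge1$. Then $\mathrm{Det}_r^m$ is such a vector, by Theorem 1(a) and $(*)$.

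If (i) holds, then $\tau_k=0$ for some $k\ne0$. By (5), the matrices in $\varphi(\mathfrak n_+)$ have zero entries in all positions $(i,j)$ with $i\le k<j$.

- For $k>0$ take $y_{k+1,1}$. By (3), the only strictly upper triangular units that do not kill it are the $E_{i,k+1}$ with $0\le i\le k$.
- For $k<0$ take $y_{1,1-k}$. The only such units are the $E_{kj}$ with $k<j\le1$.

In both cases these units occupy the zero positions, so $\mathfrak n_+$ kills the vector. The Main Theorem is proved. ∎

## Appendix A. The Local and the Global Identity

**A.1.** Let $\nu$ be the Young diagram with $l_i$ columns of height $i$, and let $s_\nu$ be its Schur function. The semi-infinite character of [1, 0.11] is
$$\chi(\nu)=q^{-\sum l_ii(i-1)/2}\,s_\nu(1,q,q^2,\dots).$$
So the weight occurring in both identities is
$$W_\nu=q^{\sum l_ii^2}\chi(\nu)^2=s_\nu(q^{1/2},q^{3/2},\dots)^2 .$$
Cauchy's formula $\sum_\nu s_\nu(x)s_\nu(y)=\prod_{i,j}(1-x_iy_j)^{-1}$ [11, I.4] gives
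$$\sum_\nu a^{|\nu|}W_\nu=\prod_{k\ge1}(1-aq^k)^{-k},$$
a formula also noted in [1, Appendix B]. Its derivative at $a=1$ is the local identity.

**A.2.** Let $d(\nu)$ be the length of the main diagonal of $\nu$, and put $G=\sum_\nu d(\nu)W_\nu$. After logarithmic differentiation of its products, the global identity reads
$$M\sum_{n\ge1}\frac{3n(n-1)}2\,\frac{q^n}{1-q^n}=M\sum_{n\ge1}\frac{n\,q^n}{1-q^n}+M\sum_{n\ge1}\frac{n(n-1)\,q^n}{1-q^n}-G.$$
That is, it asserts
$$G=M\sum_{n\ge1}\frac{n(3-n)}2\,\frac{q^n}{1-q^n}=M\cdot(q+2q^2+q^3-4q^5-7q^6+\cdots).$$
Since $M=1+q+3q^2+6q^3+13q^4+24q^5+48q^6+\cdots$, the coefficient of $q^6$ on the right is $24+26+6-4-7=45$.

However, $d(\nu)\ge2$ forces $\sum l_ii^2\ge8$. So $G\equiv M-1\pmod{q^8}$, and the coefficient of $q^6$ in $G$ is $48$. The global identity is therefore false.

**A.3.** For $0<q<1$, define $J_m$ by the expansion on $|z|=1$
$$\sum_{m\in\mathbb Z}J_mz^m=\prod_{i\ge1}\frac{1-q^{i-1/2}z^{-1}}{1-q^{i-1/2}z}.$$
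Okounkov's formula for the one-point function of the Schur measure [12, Theorem 1 and Corollary 1] says in this case that the sum of $W_\nu$ over all $\nu$ with $k\in\{\nu_i-i+1\}_{i\ge1}$ equals $M\sum_{m\ge k}J_m^2$. This set has exactly $d(\nu)$ positive elements. Summing over $k\ge1$ gives the correct formula
$$G=M\sum_{m\ge1}m\,J_m^2 .$$

## Appendix B. The Hyperboloid

Let $\mathfrak s=\mathbb C[e,f,h]/(ef-T_0)$, where $T_0=\frac14(\lambda(\lambda+2)-h^2)$. Its Poisson bracket is given by $\{h,e\}=2e$, $\{h,f\}=-2f$, $\{e,f\}=h$. Define $\mathfrak p_\alpha$, $\chi$ and the induced module as in 0.2. Theorem 1 of [1, Ch. 3] asserts that this module is irreducible for general parameters.

**Proposition.** *The induced $\mathfrak s$-module is reducible for all $\lambda$, $\alpha$ and $\chi$.*

*Proof.* The polynomials in $e$, $h$ and $F=(h-\alpha)f$ form a Lie subalgebra. It equals $\mathfrak p_\alpha$, because $\{F,pF^k\}=2p'F^{k+1}$. So the module has a basis of ordered monomials in the elements $z_{kj}=(h-\alpha)^jf^k$, $0\le j<k$, applied to $v$. Give $z_{kj}$ the *order* $j-1$, and add orders in monomials.

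Put $S_a=(h-\alpha)^{a+1}\mathfrak s$ for $a\ge0$, and $S_a=\mathfrak s$ for $a<0$. The Leibniz rule gives $\{S_a,S_b\}\subset S_{a+b}$. For $p_1,p_2\in\mathbb C[h]$ and $k\ge1$,
$$\{p_1e^k,p_2f^k\}=-2k\,(T_0^kp_1p_2)'=k\,\{e,\,T_0^{k-1}p_1p_2f\}.$$
The value of $\chi$ on this element is $k\,\chi(h)\,(T_0^{k-1}p_1p_2)(\alpha)$. Hence $\chi(\{S_0,\mathfrak s\})=0$.

Let $\bar X$ denote the operator $X-\chi(X)$ on the module. We claim that if $n\ge1$, the elements $X_i\in S_{a_i}$ are homogeneous, and $\sum a_i\ge-1$, then $v$ has coefficient zero in $\bar X_1\cdots\bar X_nv$.

We use induction on $n$. If $\deg X_n\ge0$, then $\bar X_nv=0$. Otherwise move $\bar X_n$ to the far left, where it contributes nothing to the coefficient of $v$. Each commutator equals $\overline{\{X_i,X_n\}}+\chi(\{X_i,X_n\})$. The first summand is covered by the induction hypothesis. The second vanishes unless $a_i,a_n\le-1$. In that case the remaining $a_j$ have sum at least $1$, so some factors remain and the induction hypothesis applies again. This proves the claim.

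Consider Shapovalov's form, defined by the anti-involution that exchanges $e$ and $f$ and fixes $h$. By the claim, two basis monomials of positive level are orthogonal if their orders have sum at least $-1$. On level $6$ there are six monomials of order at least $2$:
$$z_{63},\quad z_{64},\quad z_{65},\quad z_{54}z_{10},\quad z_{43}z_{21},\quad z_{32}^2 .$$
They can pair nontrivially only with monomials of order at most $-4$, and there are just five of those:
$$z_{10}^6,\quad z_{20}z_{10}^4,\quad z_{21}z_{10}^4,\quad z_{30}z_{10}^3,\quad z_{20}^2z_{10}^2 .$$
So the kernel of the form is a nonzero proper submodule. ∎
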